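\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dz}[1]{\|#1\|_{\mathbb T}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{A Worst-Case Explanation for Smoothed Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random and randomly perturbed $d\times n$ matrices have discrepancy far below the Koml\'os bound once $n$ is of order $d\log d$. We show that this is a worst-case phenomenon. Every integer matrix that satisfies one Fourier inequality, a logarithmic spectral gap on the torus, has discrepancy at most one. The inequality can hold with only $O(d\log d)$ columns, and for independent columns it is enough to verify it in expectation.

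As a consequence, we answer the question of Bansal, Jiang, Meka, Singla and Sinha on smoothed analysis with discrete noise. For example, if each entry of a degree-$k$ set system is flipped with probability $p\le 1/2$, where $pd\ge k+\log d$, then $O(d\log d)$ elements suffice for discrepancy at most one.

Earlier Fourier arguments approximate the characteristic function by a Gaussian, which needs $n\gg d^2$. We make no such approximation. Instead, the Pr\'ekopa--Leindler inequality shows that each peak of the characteristic function has mass at most its height times the mass of the main peak.
\end{abstract}

\section{Introduction}

The discrepancy of a matrix $A$ with columns $v_1,\dots,v_n\in\R^d$ is
\[
\disc(A)=\min_{x\in\{\pm1\}^n}\|Ax\|_\infty .
\]
The Koml\'os conjecture asserted that $\disc(A)=O(1)$ when $\|v_i\|_2\le 1$ for all $i$. Its special case for set systems, the Beck--Fiala conjecture \cite{BF81}, asserted a bound of $O(\sqrt k)$ when each element lies in at most $k$ sets. Both were recently proved by Guo, Fang and Lu \cite{GFL26}; see also Karingula and Lovett \cite{KL26}.

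These bounds are tight in the worst case, but they are far from the truth for typical matrices with many columns. The discrepancy of such matrices is polynomially small in the Koml\'os normalization, and for integer matrices it is as small as parity permits. The Koml\'os theorem does not account for this. In this work we identify a property of the matrix itself that does.

\medskip\noindent\textbf{Random instances.}
Hoberg and Rothvoss \cite{HR19} showed that a random $0/1$ matrix has discrepancy at most $1$ when $n=\Omega(d^2\log d)$. Franks and Saks \cite{FS20} treated general lattice distributions, with $n=\Omega(d^3\log^2d)$ for sparse columns. Both proofs use Fourier inversion, following Kuperberg, Lovett and Peled \cite{KLP17}. The theorem of \cite{KLP17} is deterministic, but it assumes symmetry and needs $n$ to be a large power of $d$. There are also deterministic results on dense subset sums \cite{CHMZ26}, which are aimed at fixed dimension.

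For dense random matrices, a first moment computation shows that $n=\Omega(d\log d)$ is necessary. This threshold was reached by Potukuchi \cite{Pot18} for density $1/2$, by Altschuler and Niles-Weed \cite{AN22} for every density, and by Turner, Meka and Rigollet \cite{TMR20} for Gaussian entries. These three papers use the second moment method, with computations tailored to the distribution.

\medskip\noindent\textbf{Smoothed instances.}
Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS22} considered $A=M+R$, where $M$ is an arbitrary Koml\'os instance and $R$ has independent $\mathcal N(0,\sigma^2/d)$ entries. They proved that $\disc(A)\le1/\poly(d)$ with high probability when $n=\omega(d\log d)\,\sigma^{-4/3}$. For Bernoulli noise their method needs $n\gg d^2$. They asked whether discrete noise, the natural choice for set systems, can be handled when $n\gg d\log d$. Aigner-Horev, Hefetz and Trushkin \cite{AHT25} did so for Rademacher noise, by a precise counting argument within the same second moment framework.

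\subsection{Results and Techniques}

Write $\dz{u}$ for the distance from $u\in\R$ to the nearest integer. For $\theta\in\R^d$ and $t\ge1$, put
\[
N_A(\theta)=\sum_{i=1}^n\dz{\ip{\theta}{v_i}}^2,
\qquad
H_t(\theta)=\sum_{r=1}^d\min\{t\dz{\theta_r}^2,\,1\}.
\]
We say that an integer matrix $A$ has a \emph{$(t,K)$-gap} if $\|v_i\|_2^2\le t$ for all $i$ and
\begin{equation}\label{eq:gap}
N_A(\theta)\ge K\cdot H_t(\theta)\qquad\text{for all }\theta\in\R^d .
\end{equation}
Near the origin, \eqref{eq:gap} is the spectral bound $AA^\top\succeq KtI$. Away from the origin, it says that the columns do not nearly satisfy a common congruence. Our main result is the following.

\begin{theorem}[Worst-case criterion]\label{thm:main}
There is an absolute constant $C$ such that every $A\in\Z^{d\times n}$ with a $(t,K)$-gap, where $K\ge C\log(4ndt)$, has $\disc(A)\le1$.
\end{theorem}

The conclusion is optimal in every row at once: rows with even sum are balanced exactly, and rows with odd sum are off by one. To our knowledge, this is the first general deterministic criterion of this kind that applies with $O(d\log d)$ columns. For real matrices it gives an inverse theorem. A Koml\'os instance has tiny discrepancy unless some frequency of moderate size obstructs it.

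\begin{corollary}[Real matrices]\label{cor:real}
Let $A\in\R^{d\times n}$ have columns of $\ell_2$-norm at most $1$, and let $L\ge1$. Suppose that
\[
N_A(\theta)\ge C\log(4ndL)\sum_{r=1}^d\min\{\theta_r^2,1\}\qquad\text{for all }\theta\in[-L,L]^d,
\]
where $C$ is a large absolute constant. Then $\disc(A)=O\big(d\log(4ndL)/L\big)$.
\end{corollary}

Our second theorem says that for independent columns, \eqref{eq:gap} only has to hold in expectation. The columns may have different distributions, and the entries within a column may be dependent.

\begin{theorem}[Independent columns]\label{thm:indep}
Let $A$ have independent columns $v_1,\dots,v_n\in\Z^d$ with $\sum_i\p[\|v_i\|_2^2>t]\le\varepsilon\le 1$. Suppose that $\E N_A(\theta)\ge KH_t(\theta)$ for all $\theta$, where $K\ge C\log(4ndt)$ for a large absolute constant $C$. Then with probability at least $1-\varepsilon-1/n$, the matrix $A$ has a $(t,K/64)$-gap and $\disc(A)\le1$.
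\end{theorem}

The expectation is easy to estimate in smoothed models. All we need from the noise is that the law of each entry overlaps with its shift by one.

\begin{corollary}[Smoothed analysis with general noise]\label{cor:smooth}
Let $A\in\R^{d\times n}$, $n\ge 2$, have independent entries with $\dtv(A_{ri},A_{ri}+1)\le1-p$, where $p>0$. Let $t\ge\max\{1,pd\}$ satisfy $\sum_i\p[\|v_i\|_2^2>t]\le\varepsilon\le1$. Suppose that $n\ge C(t/p)\log n$ for a large absolute constant $C$. Then with probability at least $1-\varepsilon-1/n$:
\begin{enumerate}
\item[(a)] $\disc(A)\le1$, if the entries are integers;
\item[(b)] $\disc(A)=O(\log n)$, in general.
\end{enumerate}
\end{corollary}

\begin{remark}[Smoothed Beck--Fiala]
Let $M$ be any $0/1$ matrix with at most $k$ ones per column, and flip each entry independently with probability $p\le1/2$. By a Chernoff bound we may take $t=O(k+pd+\log n)$ and $\varepsilon=1/n$. So the discrepancy is at most $1$ with probability $1-2/n$ once
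\[
n\ge C\Big(d+\frac{k+\log n}{p}\Big)\log n .
\]
When $pd\ge k+\log d$, this holds for all $n\ge C'd\log d$. For constant $p$, that is optimal even when $M=0$.
\end{remark}

\begin{remark}[Smoothed Koml\'os]
Let $M$ be a Koml\'os instance and let $0<\sigma\le 1$. Add to each entry an independent copy of $\sigma\xi/\sqrt d$, where $\xi$ is any fixed bounded random variable with at least two atoms. Rescale so that two of the atoms are at distance one. Then $p=\Omega(1)$ and $t=O(d/\sigma^2)$. So $n\ge C_\xi\,\sigma^{-2}d\log n$ columns give discrepancy $O_\xi(\sigma\log n/\sqrt d)$ with probability $1-1/n$.
\end{remark}

\begin{remark}[Limitations]
In three special cases the earlier, distribution-specific arguments give more. For Gaussian noise with $\sigma\to0$, the dependence $\sigma^{-4/3}$ in \cite{BJMSS22} is better than our $\sigma^{-2}$. For real $M$ and Rademacher noise, the discrepancy bound of \cite{AHT25} is smaller than ours by a factor $\log n$. For $M=0$ and $pd\ll\log d$, fewer columns suffice by \cite{AN22}. Like these works, we prove existence and do not find the coloring efficiently.
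\end{remark}

The proofs rest on three ideas, which we explain further in Section~\ref{sec:overview}.

\begin{itemize}
\item \textbf{Comparing peaks without evaluating them.} The fraction of colorings with $Ax=0$ is a signed sum of the masses of the peaks of a trigonometric polynomial. We show that each mass is at most the height of that peak times the mass of the main peak. There is no error term and no dependence on $d$.

\item \textbf{Counting peaks by their complexity.} A peak at $\theta$ can be located using $O(H_t(\theta)\log(4ndt))$ bits. By \eqref{eq:gap}, its height is small enough to pay for these bits.

\item \textbf{Linearizing the wrap-around.} To pass from $\E N_A$ to $N_A$ with only one logarithm, we first fix the integers nearest to the numbers $\ip{\theta}{v_i}$. What remains is a least squares problem, which we compare with its expected version.
\end{itemize}

\medskip\noindent\textbf{Notation.}
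Logarithms are natural, and $\T^d=\R^d/\Z^d$. We identify $\Z^d$-periodic functions with functions on $\T^d$, and write $e_r$ for the $r$th standard basis vector. We drop the subscripts in $N_A$ and $H_t$ when they are clear. The constant $C$ may differ between statements.

\subsection{Overview and Preliminaries}\label{sec:overview}

\noindent\textbf{Fourier inversion.}
Suppose that $A\in\Z^{d\times n}$ has rank $d$ and that all its row sums are even. Then $Ax/2\in\Z^d$ for every coloring $x$. For a uniformly random $x$, it follows that
\begin{equation}\label{eq:fourier}
\p[Ax=0]=\int_{\T^d}F(\theta)\,d\theta,\qquad\text{where}\quad F(\theta)=\prod_{i=1}^n\cos\big(\pi\ip{\theta}{v_i}\big).
\end{equation}
The function $F$ is $\Z^d$-periodic because the row sums are even. It satisfies $|F|\le\exp(-\pi^2N/2)$. Estimates of this type go back to Hal\'asz \cite{Hal77}, and conditions similar to \eqref{eq:gap} are used by Rudelson and Vershynin \cite{RV09} to bound small ball probabilities from above. We need a bound from below.

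\medskip\noindent\textbf{Why Gaussian approximation stalls.}
The usual approach replaces $F$ near the origin by $\exp(-\pi^2\|A^\top\theta\|_2^2/2)$. For a typical $\theta$ under this Gaussian, $\ip{\theta}{v_i}^2$ is of order $d/n$. The neglected quartic terms in $\log F$ then add up to about $d^2/n$. When $n\approx d\log d$, the approximation is off by a factor $\exp(d/\log d)$. For sparse matrices the competing peaks are only polynomially lower than the main one, so such a loss cannot be afforded.

\medskip\noindent\textbf{Cells and peaks.}
The set where $F\ne0$ is the disjoint union of the nonempty sets
\[
C_k=\{\theta\in\R^d:\ |\ip{\theta}{v_i}-k_i|<1/2\text{ for all }i\},\qquad k\in\Z^n,
\]
which we call \emph{cells}. They are bounded and convex. Translation by $z\in\Z^d$ maps $C_k$ to $C_{k+A^\top z}$, which is a different cell if $z\neq0$. Let $\mathcal C$ contain one cell from each translation class other than that of $C_0$. For $D\in\mathcal C$, fix a maximizer $\theta_D$ of $|F|$ on $D$, the \emph{peak} of $D$. Define
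\[
G(A)=\int_{C_0}F(\theta)\,d\theta>0,\qquad \eta(A)=\sum_{D\in\mathcal C}|F(\theta_D)| .
\]

\medskip\noindent\textbf{The key computation.}
If $\theta$ and $\theta'$ lie in the same cell, then
\begin{equation}\label{eq:key}
\sqrt{|F(\theta)F(\theta')|}\ \le\ \Big|F\Big(\frac{\theta+\theta'}2\Big)\Big|\cdot F\Big(\frac{\theta-\theta'}2\Big).
\end{equation}
The first factor is at most the height of that cell's peak, and the second is evaluated in the main cell $C_0$. The Pr\'ekopa--Leindler inequality integrates \eqref{eq:key}, and shows that $\eta(A)<1$ already forces a solution of $Ax=0$. Inequality \eqref{eq:key} is a cosine version of the parallelogram law, which is used in a similar way for Gaussian measures in \cite{SSZ98}.

\medskip\noindent\textbf{Tools.}
We use Hoeffding's inequality and the following two standard results.

\begin{theorem}[Pr\'ekopa--Leindler, see \cite{Gar02}]\label{thm:pl}
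Let $f,g,w\colon\R^d\to[0,\infty)$ be integrable, with $w((x+y)/2)\ge\sqrt{f(x)g(y)}$ for all $x,y$. Then $\int w\ge(\int f\int g)^{1/2}$.
\end{theorem}

\begin{theorem}[Matrix Chernoff bound \cite{Tro12}]\label{thm:chernoff}
Let $A$ have independent columns in $\R^d$ of squared norm at most $t$, with $\E[AA^\top]\succeq KtI$. Then $AA^\top\succeq(Kt/2)I$ with probability at least $1-de^{-K/8}$.
\end{theorem}

We also record that small frequencies need no separate attention.

\begin{claim}\label{claim:small}
Let $A$ be a fixed or random integer matrix whose columns have squared norm at most $t$. Suppose that $\E N(\theta)\ge KH(\theta)$ whenever $H(\theta)\ge1/4$. Then this holds for all $\theta$, and $\E[AA^\top]\succeq KtI$.
\end{claim}

\begin{proof}
If $t\|\alpha\|_2^2\le1/4$, then $|\alpha_r|\le1/2$ and $|\ip{\alpha}{v_i}|\le1/2$ for all $r$ and $i$. Hence $H(\alpha)=t\|\alpha\|_2^2$ and $N(\alpha)=\|A^\top\alpha\|_2^2$. The hypothesis on the sphere $t\|\alpha\|_2^2=1/4$ gives the matrix inequality. Every $\theta$ with $H(\theta)<1/4$ is congruent modulo $\Z^d$ to a point inside this sphere, so the first assertion follows.
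\end{proof}

\section{Proof of the Worst-Case Criterion}\label{sec:main}

We state three lemmas, derive Theorem~\ref{thm:main} and Corollary~\ref{cor:real} from them, and prove the lemmas in Section~\ref{sec:lemmas}. The first one needs no gap assumption.

\begin{lemma}[Peak comparison]\label{lem:peak}
Let $A\in\Z^{d\times n}$ have rank $d$ and even row sums. Then $\int_D|F|\le|F(\theta_D)|\cdot G(A)$ for every $D\in\mathcal C$. Consequently,
\[
\big|\p[Ax=0]-G(A)\big|\le\eta(A)\,G(A).
\]
\end{lemma}

To bound $\eta(A)$, we surround each peak by a small box and measure the boxes with one probability measure. The next lemma provides that measure. It is a variant of the Gaussian shift proof of the dual Sudakov inequality \cite{LT91}.

\begin{lemma}[Boxes]\label{lem:box}
Let $V$ be a finite list of integer vectors that span $\R^d$ and have squared norm at most $t$. Put $\Lambda=\log(4|V|dt)$ and
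\[
B=\{\phi\in\R^d:\ |\ip{\phi}{v}|\le1/32\text{ for all }v\in V\}.
\]
Let $\gamma$ be the Gaussian measure $\mathcal N(0,s^2I)$ with $s^2=1/(4096\,t\Lambda)$.
\begin{enumerate}
\item[(i)] For every $\alpha\in\R^d$ and every affine function $f$,
\[
\int_{\alpha+B}e^{f}\,d\gamma\ \ge\ \tfrac12\exp\big(f(\alpha)-2048\,\Lambda t\|\alpha\|_2^2\big).
\]
\item[(ii)] There is a probability measure $\nu$ on $\T^d$ with $\nu(\theta+B)\ge\frac14\exp(-2048\,\Lambda H_t(\theta))$ for all $\theta$.
\end{enumerate}
\end{lemma}

The boxes around different peaks may overlap, but only where these peaks are low.

\begin{lemma}[Weighted packing]\label{lem:pack}
Let $A$ be as in Lemma~\ref{lem:peak}, and let $B$ be the box defined by its columns. Then for every probability measure $\nu$ on $\T^d$,
\[
\sum_{D\in\mathcal C}|F(\theta_D)|^{1/2}\,\nu(\theta_D+B)\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
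By Claim~\ref{claim:small}, $A$ has rank $d$, so $n\ge d$. For each row $r$ with odd sum, append the column $e_r$. This preserves the gap and at most doubles $n$. A solution of $Ax=0$ for the new matrix gives discrepancy at most $1$ for the old one. So we may assume that all row sums are even.

Apply Lemma~\ref{lem:box} to the columns of $A$. For large enough $C$ we have $K\ge2048\Lambda$. If $H(\theta)<1/4$, then $\theta$ is congruent to some $\alpha$ with $t\|\alpha\|_2^2<1/4$, and such an $\alpha$ lies in $C_0$. Hence $H(\theta_D)\ge1/4$ for every $D\in\mathcal C$.

Since $\cos(\pi u)\le\exp(-\pi^2u^2/2)$ for $|u|\le1/2$, the gap gives
\[
|F(\theta_D)|^{1/2}\le e^{-2N(\theta_D)}\le e^{-2KH(\theta_D)} .
\]
Lemmas~\ref{lem:pack} and~\ref{lem:box}(ii) now yield
\[
\eta(A)\le\max_{D\in\mathcal C}\frac{|F(\theta_D)|^{1/2}}{\nu(\theta_D+B)}
\le\max_{D\in\mathcal C}\,4\exp\big(-(2K-2048\Lambda)H(\theta_D)\big)\le4e^{-K/4}<1 .
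\]
By Lemma~\ref{lem:peak}, $\p[Ax=0]>0$.
\end{proof}

\begin{remark}[Counting]
For even row sums, the proof shows that the number of solutions of $Ax=0$ is $(1\pm4e^{-K/4})\,2^nG(A)$. Here $G(A)$ is the integral of an explicit log-concave function over a polytope. So the count reduces to log-concave integration, for which there are randomized polynomial-time algorithms \cite{LV06}.
\end{remark}

To treat real matrices, we round them and add columns that act as slack. We will use the following observation twice:
\begin{equation}\label{eq:slack}
\text{if }\dz{u}>\delta>0,\text{ then }\dz{2^ju}>\tfrac14\text{ for some integer $j\ge0$ with }2^j<\tfrac1{2\delta}.
\end{equation}
To see it, take the largest $j$ with $2^j\dz u\le1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Put $K=C\log(4ndL)$, $Q=\lceil2ndL\rceil$ and $m=\lceil16Kd\rceil$. The hypothesis at $\theta=e_1$ gives $K\le n/4$. Round the entries of $QA$ toward zero. Then append $m$ copies of $2^je_r$, for every $r$ and every $j\ge0$ with $2^j<Q/(2L)$. Call the resulting integer matrix $A'$. Its columns have squared norm at most $t=Q^2$.

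Let $\theta\in[-1/2,1/2]^d$ satisfy $H_t(\theta)\ge1/4$. Note that $H_t(\theta)=\sum_r\min\{(Q\theta_r)^2,1\}$. There are two cases.
\begin{itemize}
\item If $\|\theta\|_\infty\le L/Q$, rounding changes each inner product with $\theta$ by at most $dL/Q\le1/(2n)$. As $\dz\cdot^2$ is $1$-Lipschitz, $N_{A'}(\theta)\ge N_A(Q\theta)-1/2\ge KH_t(\theta)/2$.
\item Otherwise, \eqref{eq:slack} gives $N_{A'}(\theta)\ge m/16\ge Kd\ge KH_t(\theta)$.
\end{itemize}
By Claim~\ref{claim:small}, $A'$ has a $(t,K/2)$-gap. Both $t$ and the number of columns of $A'$ are bounded by a fixed power of $4ndL$, so Theorem~\ref{thm:main} gives $\disc(A')\le1$. In each row, the slack columns contribute at most $mQ/L$ and the rounding at most $n$. Therefore $\disc(A)\le(1+mQ/L+n)/Q\le(m+1)/L$.
\end{proof}

\subsection{Proofs of the Lemmas from Section~\ref{sec:main}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
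Let $D=C_k$ and $\theta,\theta'\in D$. For each $i$, put
\[
b_i=\Big\langle\frac{\theta+\theta'}2,v_i\Big\rangle-k_i,\qquad z_i=\Big\langle\frac{\theta-\theta'}2,v_i\Big\rangle .
\]
Both $b_i+z_i$ and $b_i-z_i$ lie in $(-1/2,1/2)$, and hence so do $b_i$ and $z_i$. In particular, $(\theta+\theta')/2\in D$ and $(\theta-\theta')/2\in C_0$. Moreover,
\begin{align*}
\cos\big(\pi(b_i+z_i)\big)\cos\big(\pi(b_i-z_i)\big)
&=\cos^2(\pi b_i)\cos^2(\pi z_i)-\sin^2(\pi b_i)\sin^2(\pi z_i)\\
&\le\cos^2(\pi b_i)\cos^2(\pi z_i).
\end{align*}
The left side is positive. Multiplying over $i$ and taking square roots gives \eqref{eq:key}.

Now let $f=|F|\mathbf 1_D$, let $g(y)=f(-y)$, and let $w=|F(\theta_D)|\cdot F\,\mathbf 1_{C_0}$. By \eqref{eq:key} with $\theta=x$ and $\theta'=-y$, these functions satisfy the hypothesis of Theorem~\ref{thm:pl}. As $\int f=\int g$, we obtain $\int_D|F|\le|F(\theta_D)|\,G(A)$.

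The integer translates of $C_0$ and of the cells in $\mathcal C$ partition $\{F\ne0\}$. So \eqref{eq:fourier} reads $\p[Ax=0]=G(A)+\sum_{D\in\mathcal C}\int_DF$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
For $\phi\sim\gamma$ and $v\in V$, we have $\p[|\ip\phi v|>1/32]\le2e^{-2\Lambda}$. A union bound gives $\gamma(B)\ge1/2$. A change of variables shows that
\[
\int_{\alpha+B}e^f\,d\gamma=e^{f(\alpha)-\|\alpha\|_2^2/(2s^2)}\int_Be^{\ell(\phi)}\,d\gamma(\phi)
\]
for a linear function $\ell$. Since $B=-B$, the last integral is at least $\gamma(B)$ by Jensen's inequality. As $1/(2s^2)=2048\Lambda t$, this proves (i).

For (ii), let the coordinates be independent under $\nu$. Each is uniform on $\T$ with probability $1/(2d)$, and is otherwise $\mathcal N(0,s^2)$ modulo $1$. Fix $\theta\in[-1/2,1/2]^d$ and let $S=\{r:t\theta_r^2>1\}$. Let $\alpha$ be $\theta$ with the coordinates in $S$ set to zero. Then $H_t(\theta)=|S|+t\|\alpha\|_2^2$.

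Write $g_s$ for the density of $\mathcal N(0,s^2)$, which is at most $1/s$. The density of the $r$th coordinate of $\nu$ at $\theta_r+\phi_r$ is at least
\[
\frac{s}{2d}\,g_s(\alpha_r+\phi_r)\quad\text{if }r\in S,
\qquad
\Big(1-\frac1{2d}\Big)g_s(\alpha_r+\phi_r)\quad\text{if }r\notin S .
\]
The box $B$ embeds in $\T^d$. Indeed, an integer vector in $2B$ has integer inner products of size at most $1/16$ with a spanning set, so it is zero. Since $(1-1/(2d))^d\ge1/2$, part (i) gives
\[
\nu(\theta+B)\ge\frac12\Big(\frac s{2d}\Big)^{|S|}\gamma(\alpha+B)
\ge\frac14\Big(\frac s{2d}\Big)^{|S|}\exp\big(-2048\,\Lambda t\|\alpha\|_2^2\big).
\]
Finally, $2d/s=128\,d\sqrt{t\Lambda}\le e^{4\Lambda}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Fix $\psi\in\R^d$. We show that the weights $|F(\theta_D)|^{1/2}$ add up to at most $1$, over those $D\in\mathcal C$ for which $\psi\in\theta_D+B+\Z^d$. Integrating over $\psi\sim\nu$ then proves the lemma.

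For $i\in[n]$ and $j\in\Z$, define
\[
w_i(j)=\sup\big\{\cos(\pi u)^{1/2}:\ |u|<1/2,\ \ |u-(\ip{\psi}{v_i}-j)|\le1/32\big\},
\]
with $w_i(j)=0$ if the set is empty. We claim that $\sum_jw_i(j)\le1$. If $w_i(j)>0$, then $|\ip\psi{v_i}-j|<1/2+1/32$, so there are at most two such $j$. If there is only one, the claim is clear. If there are two, then both are farther than $1/2-1/32$ from $\ip\psi{v_i}$. Every admissible $u$ then has $|u|>1/2-1/16$, so both terms are at most $\sin(\pi/16)^{1/2}\le1/2$.

Each $D$ under consideration has an integer translate $C_k$ whose translated peak lies in $\psi+B$. Then $|F(\theta_D)|^{1/2}\le\prod_iw_i(k_i)$. Different $D$ give different $k$. So the total weight is at most $\sum_{k\in\Z^n}\prod_iw_i(k_i)=\prod_i\sum_jw_i(j)\le1$.
\end{proof}

\section{Proof of the Smoothed Results}\label{sec:random}

The core of Theorem~\ref{thm:indep} is the case in which each column is drawn from a short list. We prove it in Section~\ref{sec:lists}.

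\begin{lemma}[Short lists]\label{lem:lists}
Let $V_1,\dots,V_n$ be lists of $J$ integer vectors each, all of squared norm at most $t$. Choose $v_i$ uniformly from $V_i$, independently. Put $\Lambda=\log(4nJdt)$. Suppose that $\E N(\theta)\ge KH(\theta)$ for all $\theta$, where $K\ge10^5\Lambda$. Then $A$ has a $(t,K/32)$-gap with probability at least $1-2e^{-\Lambda}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Replace every column of squared norm larger than $t$ by zero. This alters $A$ with probability at most $\varepsilon$, and lowers $\E N(\theta)$ by at most $1/4$.

Put $\Lambda_0=\log(4ndt)$ and $J=\lceil2nd\Lambda_0\rceil$. We generate each column in two steps: first draw a list $V_i$ of $J$ independent copies of it, and then pick one of them uniformly. Let $\bar N(\theta)$ be the expectation of $N(\theta)$ given the lists. It is a sum of $nJ$ independent terms in $[0,1/(4J)]$. By Hoeffding's inequality, for each fixed $\theta$,
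\[
\p\big[|\bar N(\theta)-\E N(\theta)|>1/4\big]\le2e^{-2J/n}\le2e^{-4d\Lambda_0}.
\]
Both $\bar N$ and $\E N$ are $n\sqrt t$-Lipschitz. Take a union bound over the grid in $\T^d$ with $\lceil8n\sqrt{td}\,\rceil\le e^{2\Lambda_0}$ points per coordinate. With probability at least $1-2e^{-2\Lambda_0}$, we get $|\bar N-\E N|\le1/2$ everywhere.

On this event, $\bar N\ge KH-1\ge KH/2$ wherever $H\ge1/4$. By Claim~\ref{claim:small}, $\bar N\ge KH/2$ everywhere. Since $\Lambda_0\le\log(4nJdt)\le3\Lambda_0$, Lemma~\ref{lem:lists} applies with $K/2$ in place of $K$, and gives a $(t,K/64)$-gap. The total failure probability is at most $\varepsilon+4e^{-\Lambda_0}\le\varepsilon+1/n$. Theorem~\ref{thm:main} gives the discrepancy bound.
\end{proof}

The smoothed bounds now need only an estimate for a single column.

\begin{claim}\label{claim:noise}
Let $Q\ge1$ be an integer and let $t\ge\max\{1,pd\}$. Suppose that $\xi\in\Z^d$ has independent coordinates with $\dtv(\xi_r,\xi_r+Q)\le1-p$. Then
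\[
\E\dz{\ip\theta\xi}^2\ge\frac p{21t}\,H_t(Q\theta)\qquad\text{for all }\theta .
\]
\end{claim}

\begin{proof}
Let $\mu$ be the law of $\xi_r$. By assumption there is a measure $\lambda$ of mass $p$ such that both $\lambda$ and its translate $\lambda'$ by $Q$ are at most $\mu$. Then $\mu-(\lambda+\lambda')/2$ is a nonnegative measure of mass $1-p$. Using $1-|\cos(\pi u)|\ge4\dz u^2$, we get
\[
|\E e^{2\pi i\theta_r\xi_r}|\le1-p+p\,|\cos(\pi Q\theta_r)|\le\exp\big(-4p\dz{Q\theta_r}^2\big).
\]
Put $a=\sum_r\dz{Q\theta_r}^2$. Since $1-\cos(2\pi u)\le2\pi^2\dz u^2$,
\[
\E\dz{\ip\theta\xi}^2\ge\frac{1-e^{-4pa}}{2\pi^2}\ge\frac{\min\{pa,1\}}{21}.
\]
Finally, $H_t(Q\theta)\le\min\{ta,d\}\le(t/p)\min\{pa,1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The hypotheses imply $d\le n$ and $t\le n$. For (a), Claim~\ref{claim:noise} with $Q=1$ gives $\E N\ge KH_t$ with $K=np/(21t)\ge(C/21)\log n$. So Theorem~\ref{thm:indep} applies.

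For (b), let $m=\lceil C'\log n\rceil$, where $C'$ is a large absolute constant and $C$ is much larger than $C'$. Then $md\le n$. Let $A'$ have the entries $\lfloor nA_{ri}\rfloor$, followed by $m$ copies of the column $2^je_r$ for every $r$ and every $j\ge0$ with $2^j<n$. It has at most $n^3$ columns. Put $t'=4n^2t$. A column of $A'$ can have squared norm above $t'$ only if it comes from a column of $A$ with squared norm above $t$.

Fix $\theta$ and let $S=\{r:\dz{\theta_r}>1/(2n)\}$. For $r\notin S$ we have $\dz{n\theta_r}=n\dz{\theta_r}$, and so
\[
H_{t'}(\theta)\le|S|+4H_t(n\theta).
\]
By \eqref{eq:slack}, the slack columns contribute at least $m|S|/16$ to $N_{A'}(\theta)$. The other columns satisfy Claim~\ref{claim:noise} with $Q=n$, because $\lfloor n(A_{ri}+1)\rfloor=\lfloor nA_{ri}\rfloor+n$. Therefore
\[
\E N_{A'}(\theta)\ge\min\Big\{\frac m{16},\frac{np}{84t}\Big\}\,H_{t'}(\theta).
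\]
Theorem~\ref{thm:indep} gives $\disc(A')\le1$ with the required probability. In each row, the slack columns contribute at most $2mn$ and the rounding at most $n$. Hence $\disc(A)\le2m+2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lists}}\label{sec:lists}

We attach to each point $\psi\in\T^d$ a least squares problem that does not depend on the sample. Its Hessian is controlled by the matrix Chernoff bound. Its remaining terms are affine, and we control them for all frequencies at once by integrating an exponential moment. This last step is the PAC-Bayesian method, as used for example by Oliveira \cite{Oli16}.

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
By Claim~\ref{claim:small}, $\E[AA^\top]\succeq KtI$. In particular, the concatenation $V$ of the lists spans $\R^d$. Let $B$, $\gamma$ and $\nu$ be given by Lemma~\ref{lem:box} for $V$. None of these depends on the sample.

\medskip\noindent\textbf{A least squares problem.}
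For $\psi\in\T^d$ and $v\in V$, let $\rho_\psi(v)\in[-1/2,1/2)$ be congruent to $\ip\psi v$ modulo $1$. Let $\phi_\psi$ be the minimizer over $\phi\in B$ of the strictly convex function
\[
\sum_i\E\big(\rho_\psi(v_i)+\ip\phi{v_i}\big)^2 .
\]
Denote the residuals and the minimum value by
\[
a_\psi(v)=\rho_\psi(v)+\ip{\phi_\psi}v,\qquad m_\psi=\sum_i\E\,a_\psi(v_i)^2 .
\]
Then $|a_\psi(v)|\le17/32$. Also $a_\psi(v)\equiv\ip{\psi+\phi_\psi}v$ modulo $1$, so the hypothesis gives
\begin{equation}\label{eq:pop}
m_\psi\ge KH(\psi+\phi_\psi).
\end{equation}
Consider the random affine function of $w\in\R^d$ given by
\[
Y_\psi(w)=\sum_ia_\psi(v_i)\big(a_\psi(v_i)+2\ip w{v_i}\big),
\]
and let $\bar Y_\psi(w)$ be its expectation. The first-order condition for $\phi_\psi$ says that
\begin{equation}\label{eq:opt}
\bar Y_\psi(\phi-\phi_\psi)\ge m_\psi\qquad\text{for all }\phi\in B .
\end{equation}

\medskip\noindent\textbf{A good event.}
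Fix $\psi$ and $w\in3B$. The $i$th summand $y_i$ of $Y_\psi(w)$ satisfies $|y_i|\le|a_\psi(v_i)|\le1$, because $17/32+6/32\le 1$. From $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
\E e^{-y_i/2}\le\exp\big(-\E y_i/2+\E\,a_\psi(v_i)^2/4\big).
\]
By independence, the random variable
\[
W(\psi)=\int_{3B}\exp\Big(\frac{\bar Y_\psi(w)-Y_\psi(w)}2-\frac{m_\psi}4\Big)\,d\gamma(w)
\]
has expectation at most $1$. By Markov's inequality and Theorem~\ref{thm:chernoff}, with probability at least $1-2e^{-\Lambda}$ we have both
\begin{equation}\label{eq:good}
\int_{\T^d}W\,d\nu\le e^\Lambda\qquad\text{and}\qquad AA^\top\succeq\frac{Kt}2I .
\end{equation}
The rest of the proof is deterministic and assumes \eqref{eq:good}.

\medskip\noindent\textbf{Bounding $N(\theta)$.}
Fix $\theta$ with $H(\theta)\ge1/4$. By \eqref{eq:good} and Lemma~\ref{lem:box}(ii), there is $\phi\in B$ such that $\psi=\theta-\phi$ satisfies
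\[
W(\psi)\le4\exp\big(\Lambda+2048\,\Lambda H(\theta)\big).
\]
Put $\Delta=\phi-\phi_\psi\in2B$ and $\theta^*=\psi+\phi_\psi$, so that $\theta=\theta^*+\Delta$. Since $\Delta+B\subseteq3B$, Lemma~\ref{lem:box}(i) gives
\[
W(\psi)\ge\frac12\exp\Big(\frac{\bar Y_\psi(\Delta)-Y_\psi(\Delta)}2-\frac{m_\psi}4-2048\,\Lambda t\|\Delta\|_2^2\Big).
\]
Compare the two bounds, and use \eqref{eq:opt} and $2\log8\le3\Lambda$. This yields
\begin{equation}\label{eq:Y}
Y_\psi(\Delta)\ge\frac{m_\psi}2-4096\,\Lambda\big(t\|\Delta\|_2^2+H(\theta)\big)-5\Lambda .
\end{equation}

Next, let $u_i=\rho_\psi(v_i)+\ip\phi{v_i}=a_\psi(v_i)+\ip\Delta{v_i}$. This number is congruent to $\ip\theta{v_i}$ modulo $1$, and $|u_i|\le17/32$. Hence $u_i^2\le(17/15)^2\dz{u_i}^2\le2\dz{\ip\theta{v_i}}^2$. Summing over $i$ and applying \eqref{eq:pop}, \eqref{eq:good} and \eqref{eq:Y}, we obtain
\begin{align*}
2N(\theta)\ \ge\ \sum_iu_i^2&=Y_\psi(\Delta)+\|A^\top\Delta\|_2^2\\
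&\ge\frac K2H(\theta^*)+\Big(\frac K2-4096\Lambda\Big)t\|\Delta\|_2^2-4096\,\Lambda H(\theta)-5\Lambda .
\end{align*}
The triangle inequality in each coordinate gives $H(\theta)\le2H(\theta^*)+2t\|\Delta\|_2^2$. Also $K/2-4096\Lambda\ge K/4$ and $5\Lambda\le20\Lambda H(\theta)$. Therefore
\[
2N(\theta)\ge\Big(\frac K8-4116\Lambda\Big)H(\theta)\ge\frac K{16}H(\theta).
\]
Claim~\ref{claim:small} extends this inequality to all $\theta$.
\end{proof}

\section{Conclusion}

The small discrepancy of smoothed instances has a deterministic cause. Noise removes approximate congruences among the columns, and a matrix free of them can be balanced as well as parity allows. Two questions remain. First, our bound on $\eta(A)$ is a union bound over peaks, and it is natural to ask whether Theorem~\ref{thm:main} holds with $K$ an absolute constant. This would extend the results to sparser noise. Second, the main peak is positive only because the target is the origin. An analogue of Lemma~\ref{lem:peak} for general targets would apply to integer feasibility problems and to the designs of \cite{KLP17}.

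\end{document}
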